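# Counterfactual Matrix Means without Large Cohorts: Statistical and Computational Limits in Sparse Panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many units are needed to estimate average counterfactual outcomes under a rank-$r$ factor model when each unit reveals boundedly many of $T$ outcomes, $T$ may grow, and selection on loadings is unrestricted. Existing guarantees require many units to share each set of observed outcomes. We show that no two units need share one. For every well-conditioned missingness pattern with a spectral gap, least squares with interactive fixed effects is asymptotically normal and locally minimax up to a constant once each outcome is observed a polylogarithmic number of times. Computation requires more data. If each unit is observed at $m$ sites, such as employers, a polynomial-time estimator has the same limiting distribution once each outcome is observed about $T^{m/2-1}$ times, which takes about $T^{m/2}$ units. Under the sparse learning-parity-with-noise hypothesis, this exponent is optimal whenever $r\ge 2m-3$.

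## 1 Introduction

Many empirical questions concern matches that never took place, such as what the employees of one firm would have earned at another. The data available to answer them are typically *sparse panels*. There are many possible outcomes, each unit reveals only a few, and which ones it reveals depends on unobserved traits that also affect the outcomes.

Under the Two-Way Fixed Effects (TWFE) model, sparsity is well understood. The estimator solves a linear system, and its accuracy is governed by a graph Laplacian (Jochmans and Weidner, 2019). That model, however, rules out complementarities. Lei and Ross (2023) showed how to replace it with a factor model. They group units into *cohorts* with identical sets of observed outcomes, estimate factors within each cohort, and combine the estimates through an *Aggregated Projection Matrix* (APM). Their extension to sparse panels requires the average cohort size to grow faster than $T^2$ (see Section 2.3). Accordingly, their application merges firms into three groups per province and drops small cohorts.

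In this paper, we ask whether a factor model can be used on sparse patterns directly. The answer has a statistical part and a computational part.

First, cohort sizes are statistically irrelevant. We show that least squares estimates of counterfactual means are asymptotically linear under conditions on the pattern that involve only the spectral gap of the APM and the number of times each outcome is observed. The pattern is otherwise arbitrary, and so is the dependence of the loadings on it. A Bayesian bootstrap gives valid intervals, and no estimator improves on the variance by more than a constant factor.

Second, least squares is a nonconvex problem, so we give a semidefinite relaxation that runs in polynomial time. It has the same influence function on every such pattern, provided there are enough observations.

Third, we show that these extra observations are necessary. With fewer, any consistent polynomial-time estimator would break a standard hardness hypothesis. This holds even with a constant spectral gap, homoskedastic errors, and nondegenerate loadings in every cohort.

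The table gives sample sizes, up to logarithms, for a balanced pattern with a constant gap in which about $T^m$ combinations of sites are equally likely.

| Guarantee | Units |
|---|---|
| Sparse-panel theorem of Lei and Ross | more than $T^{m+2}$ |
| Least squares (Theorem 1) | $T$ |
| Polynomial time (Theorem 1) | $T^{m/2}$ |
| Conditional lower bound for polynomial time, $r\ge 2m-3$ (Theorem 3) | $T^{m/2-o(1)}$ |

### 1.1 Related Work

We take the model and the APM from Lei and Ross (2023). A related null-space construction appears in Pimentel-Alarcón, Nowak and Boston (2015). Consistency of least squares with few outcomes and spherical errors is classical for balanced panels (Ahn, Lee and Schmidt, 2001; Bai, 2003). On sparse networks, Jochmans and Weidner (2019) treat additive effects, Chen, Xi and Yu (2024) treat additive and rank-one matrices, and Crippa (2026) treats a single complementarity parameter. Cao, Liang and Valiant (2023) recover factors from two entries per row, but they rely on sampling that is unrelated to the loadings.

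Our relaxation builds on sum-of-squares methods for tensor completion (Barak and Moitra, 2016; Foster and Risteski, 2019). It builds more closely on the refutation of parity equations with random signs on arbitrary hypergraphs (Abascal, Guruswami and Kothari, 2021; Guruswami, Kothari and Manohar, 2022). We borrow their decomposition into heavy and light tuples, and the degree reweighting of Hsieh, Kothari and Mohanty (2023). Those certificates bound the noise by a small multiple of the sample size. We need a small multiple of the squared distance from the truth, which Lemma A.1 provides. Guruswami, Hsieh, Kothari and Manohar (2023) use a different relative-error certificate for Boolean problems. The unrelaxed case of our lemma uses a level-set argument in the style of Bilu and Linial (2006).

Matrix completion is hard in the worst case (Hardt et al., 2014). Our lower bound instead identifies a sample-size threshold inside a class where estimation is statistically easy, in the spirit of Berthet and Rigollet (2013).

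## 2 Setup and Intuition

### 2.1 Sparse Panel Settings

There are $N$ units and $T$ outcomes. Unit $i$ has potential outcomes $Y^*_{it}$, and we observe $Y_i=(Y^*_{it})_{t\in\mathcal T_i}$. All probabilities are conditional on the *pattern* $(\mathcal T_i)_{i\le N}$, which may change with $N$. Write
$$T_i=|\mathcal T_i|,\qquad n_t=\#\{i:t\in\mathcal T_i\},\qquad n=\min_t n_t\ge1,\qquad D=\operatorname{diag}(n_t),\qquad L=\log N .$$

The outcomes are partitioned into known *sites*. For example, if outcomes are firm–period pairs, a site can be a firm. Making each outcome its own site is always allowed.

Our targets are the counterfactual means of groups $\mathcal G_1,\dots,\mathcal G_M$ of units:
$$\mu_{jt}=\frac1{N_j}\sum_{i\in\mathcal G_j}\mathbb E Y^*_{it},\qquad N_j=|\mathcal G_j| .$$
Taking one group gives population means. Taking $\mathcal G_s=\{i:s\in\mathcal T_i\}$ for every outcome $s$ gives the $T\times T$ matrix of what those observed at $s$ would have obtained at $t$.

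**Assumption 1.** For a constant $K$, we have $r\le T_i\le K$ and $T>r$. Each site has at most $K$ outcomes, and each $\mathcal T_i$ meets at most $m$ sites, where $2\le m\le K$. There are $M\le T$ groups, each has $N_j\ge n$, and no unit belongs to more than $K$ of them.

### 2.2 Factor Model of Outcomes

We assume
$$Y^*_{it}=\gamma_t'\lambda_i+\varepsilon_{it},\qquad \mathbb E[\varepsilon_{it}\mid\lambda_i]=0,$$
with fixed $\gamma_t\in\mathbb R^r$ stacked in a $T\times r$ matrix $\Gamma$. The law of $\lambda_i$ may differ arbitrarily across units, which is how selection enters. Put $\bar\lambda_i=\mathbb E\lambda_i$, and let $\bar\lambda_{(j)}$ be its average over $\mathcal G_j$. Then $\mu_{jt}=\gamma_t'\bar\lambda_{(j)}$.

For a $T\times r$ matrix $G$, we write $G_t$ for row $t$ and $G_i$ for the block of rows $\mathcal T_i$. Blocks are padded with zeros when summed. We use $\|\cdot\|$ for the Frobenius norm, $+$ for the pseudo-inverse, and
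$$\|G\|_D^2=\sum_t n_t|G_t|^2=\sum_i\|G_i\|^2 .$$

**Assumption 2.** Each unit supplies a symmetric $T_i\times T_i$ matrix $Z_i$. The pairs $(Y_i,Z_i)$ are independent across units, and
$$\mathbb EZ_i=\Gamma_i\Sigma_i\Gamma_i'+\sigma_i^2I,\qquad K^{-1}I\preceq\Sigma_i\preceq KI,$$
for unknown $\Sigma_i$ and $\sigma_i^2$. For a constant $K_0$, $\{\mathbb E(|Y_i|+\|Z_i\|)^p\}^{1/p}\le K_0p^{K_0}$ for all $p\ge1$.

The leading case is $Z_i=Y_iY_i'$ and $\Sigma_i=\mathbb E\lambda_i\lambda_i'$, with errors that are uncorrelated and homoskedastic within each unit. This is the error structure under which Lei and Ross verify their conditions for principal components. Alternatively, suppose a second measurement $Y_i^\sharp$ of the same matches has errors uncorrelated with those of $Y_i$. The symmetric part of $Y_i(Y_i^{\sharp})'$ then qualifies under arbitrary heteroskedasticity and serial correlation.

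Let $\Theta(K)$ be the set of $G$ with $|G_t|\le K$ for all $t$ and $\sigma_{\min}(G_i)\ge1/K$ for all $i$.

**Assumption 3.** $\Gamma\in\Theta(K)$ and $\Gamma'D\Gamma=NI_r$. The rank $r$ and the bound $K$ are known.

The first condition says that a unit's observed outcomes are informative about all of its loadings. The second is a normalization, and imposing it changes $K$ by a bounded amount.

### 2.3 The Aggregated Projection Matrix

Let $Q(G_i)=I-G_iG_i^+$ and $Q_i=Q(\Gamma_i)$. We use the APM summed over units,
$$A=\sum_iQ_i ,$$
and let $d\le 1$ be the $(r+1)$-th smallest eigenvalue of $D^{-1/2}AD^{-1/2}$. Since $A\Gamma=0$, we have $d>0$ exactly when the null space of $A$ is the column space of $\Gamma$. We assume this throughout. When $r=1$ and $\gamma_t\equiv1$, $d$ is the spectral gap of a normalized graph Laplacian.

Lei and Ross average the projections over cohorts instead. Their matrix has trace at most $K$, so its gap is at most $K/(T-r)$. Their Theorem 4 requires the average of $(\text{cohort size})^{-1/2}$ to be of smaller order than that gap. By Jensen's inequality, the average cohort size must then be of larger order than $T^2$.

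### 2.4 Intuition

When a unit is alone in its cohort, $Q_i$ cannot be estimated from that cohort. Consider instead the criterion
$$F(G)=\sum_i\operatorname{tr}\{Q(G_i)Z_i\}.$$
For $Z_i=Y_iY_i'$, this is the sum of squared residuals after concentrating out the loadings. Because $\operatorname{tr}Q(G_i)=T_i-r$, the error variances add only a constant to $\mathbb EF(G)$. The rest of $\mathbb EF(G)$ lies between two constant multiples of $\operatorname{tr}(G'AG)$ on all of $\Theta(2K)$. Least squares therefore uses the APM without estimating any of its summands.

The computational difficulty comes from selection. Since $\Sigma_i$ may depend on $\mathcal T_i$, it can be chosen so that the data look the same whatever the factors are at any $m-1$ of a unit's sites. Only $m$-way products of the factors then remain informative, and these behave like noisy parity equations.

## 3 Estimation and Inference Procedure

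The *least squares estimator* takes any minimizer $\hat G$ of $F$ over $\Theta(2K)$ and sets
$$\hat\mu_{jt}=\hat G_t'\,\frac1{N_j}\sum_{i\in\mathcal G_j}\hat G_i^+Y_i .$$

To define the relaxation, give each site a finite alphabet of candidate values for its rows of $G$. Let $\mathcal F_q$ be the span of the functions of $G$ that depend on at most $q$ sites. A *pseudo-expectation* is a linear functional $\tilde{\mathbb E}$ on $\mathcal F_{2m}$ with
$$\tilde{\mathbb E}1=1,\qquad \tilde{\mathbb E}f^2\ge0\quad\text{for all } f\in\mathcal F_m .$$
Restricted to any $m$ sites, it is an ordinary probability distribution. We call it *supported on* $\Theta(K_1)$ if all candidate rows have norm at most $K_1$ and $\tilde{\mathbb E}\mathbf 1\{\sigma_{\min}(G_i)<1/K_1\}=0$ for every $i$. A point mass is a pseudo-expectation.

**Algorithm 1 (semidefinite estimator).** Use all rows with entries in $N^{-2}\mathbb Z$ and norm at most $2K$.

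1. Minimize $\tilde{\mathbb E}F(G)$ over pseudo-expectations supported on $\Theta(2K)$.
2. Take orthonormal eigenvectors for the $r$ largest eigenvalues of $\Omega=D^{1/2}\tilde{\mathbb E}[GG']D^{1/2}/N$. Multiply them by $\sqrt N D^{-1/2}$ to obtain a $T\times r$ matrix $W$.
3. Repeat step 1 with the added constraint $\tilde{\mathbb E}\|W'DG-NI_r\|^2\le1$.
4. Using the solution from step 3, set $\hat\mu_{jt}=\tilde{\mathbb E}[G_t]'\,N_j^{-1}\sum_{i\in\mathcal G_j}\tilde{\mathbb E}[G_i^+]Y_i$.

For fixed $r$ and $K$, both minimizations are semidefinite programs of size polynomial in $N$.[^1]

For inference, draw independent standard exponential weights $\pi_i$. Recompute the estimator from $(\pi_iY_i,\pi_iZ_i)$, dividing by $\sum_{i\in\mathcal G_j}\pi_i$ in place of $N_j$, and call the result $\hat\mu^*_{jt}$. The confidence interval is $\hat\mu_{jt}$ plus or minus the bootstrap quantile of $|\hat\mu^*_{jt}-\hat\mu_{jt}|$.

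[^1]: We treat the programs as solved exactly. To allow for numerical error, let each violation have pseudo-probability at most $N^{-10}$, and set $Q(G_i)$ and $G_i^+$ to zero on violations. Mixing a feasible point with the uniform distribution gives an interior point, so the ellipsoid method returns a feasible point within $N^{-10}$ of the optimum. These changes add only $o_P(1/N)$ terms to the bounds in Appendix B.

## 4 Theoretical Properties

Below, $c$ and $C$ denote positive constants that depend only on $r$, $K$ and $K_0$.

### 4.1 Asymptotic Linearity

Define a self-adjoint operator on $T\times r$ matrices, and a generalized inverse, by
$$\mathcal Hh=\sum_iQ_ih_i\Sigma_i,\qquad \mathcal H^-=D^{-1/2}\big(D^{-1/2}\mathcal HD^{-1/2}\big)^+D^{-1/2}.$$
The score of unit $i$ is $\zeta_i=Q_iZ_i(\Gamma_i^+)'$, which has mean zero. The gradient $b_{jt}$ of the target is the $T\times r$ matrix defined by
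$$\langle b_{jt},h\rangle=h_t'\bar\lambda_{(j)}-\frac1{N_j}\sum_{i\in\mathcal G_j}\gamma_t'\Gamma_i^+h_i\bar\lambda_i .$$
The influence function is
$$\psi_{i,jt}=\frac{\mathbf 1\{i\in\mathcal G_j\}}{N_j}\,\gamma_t'(\Gamma_i^+Y_i-\bar\lambda_i)+\langle\mathcal H^-b_{jt},\zeta_i\rangle .$$
Finally, put
$$V_{jt}=\sum_i\mathbb E\psi_{i,jt}^2,\qquad v_{jt}=\frac{|\gamma_t|^2}{N_j}+\langle b_{jt},\mathcal H^-b_{jt}\rangle,\qquad \tau_{jt}^2=\frac{T}{MN_j}+\frac1{n_t}.$$
The quantity $v_{jt}$ plays the role that effective resistance plays under TWFE. The benchmark $\tau^2_{jt}$ is of order $T/N$ when outcomes are observed about equally often and the groups have size about $N/M$.

**Theorem 1.** *Suppose Assumptions 1–3 hold. Let*
$$\kappa=n^{-1/2}\quad\text{for least squares},\qquad \kappa=\big(T^{m/2-1}/n\big)^{1/4}\quad\text{for Algorithm 1}.$$
*There is a constant $c_0=c_0(r,K,K_0)$ such that, if $\delta:=L^{c_0}\kappa/d^3\to0$, then*
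$$\hat\mu_{jt}-\mu_{jt}=\sum_i\psi_{i,jt}+\Delta_{jt},$$
*where $V_{jt}\le Cv_{jt}\le C^2\tau_{jt}^2/d$ and*
$$\frac1{MT}\sum_{j,t}\frac{\Delta_{jt}^2}{\tau_{jt}^2}=O_P(\delta),\qquad \max_{j,t}\frac{\Delta_{jt}^2}{\tau_{jt}^2}=O_P(T\delta).$$

We prove Theorem 1 in Appendix B, using a noise bound from Appendix A. Least squares needs only $n\gg L^{2c_0}/d^6$, and Algorithm 1 needs $n\gg T^{m/2-1}L^{4c_0}/d^{12}$. For $m=2$, which covers movers between two firms, the two requirements agree up to logarithms and powers of $d$.

### 4.2 Inference and Optimality

Let $B_{jt}=N_j^{-2}\sum_{i\in\mathcal G_j}(\gamma_t'\bar\lambda_i-\mu_{jt})^2$.

**Corollary 1.** *Under the conditions of Theorem 1, there is a nonrandom set of pairs $(j,t)$ with the following properties. It omits $o(MT)$ pairs, and it omits none if $T\delta\to0$. Along any sequence of its pairs with $\liminf V_{jt}/\tau_{jt}^2>0$,*
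$$(\hat\mu_{jt}-\mu_{jt})/\sqrt{V_{jt}}\Rightarrow\mathcal N(0,1),$$
*and the conditional law of $(\hat\mu^*_{jt}-\hat\mu_{jt})/\sqrt{V_{jt}+B_{jt}}$ converges weakly in probability to $\mathcal N(0,1)$. The bootstrap intervals therefore have at least nominal asymptotic coverage.*

The term $B_{jt}$ arises because we condition on the pattern and the bootstrap does not. The next result shows that the variance is optimal up to a constant, separately for each pattern and each target.

**Theorem 2.** *Suppose Assumptions 1–3 hold with $Z_i=Y_iY_i'$, and that the observed errors are standard normal, independent of each other and of $\lambda_i$. Then $V_{jt}\ge cv_{jt}$.*

*Suppose also that $nd^3\to\infty$ and $\liminf v_{jt}/\tau_{jt}^2>0$. For large $N$ there is a second model with the same pattern and error law, with gap at least $d/2$, that satisfies the assumptions with $K$ and $K_0$ enlarged by a bounded factor. Every estimator of $\mu_{jt}$ errs by at least $c\sqrt{v_{jt}}$ with probability at least $1/4$ in one of the two models.*

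Both results are proved in Appendix C. The nondegeneracy conditions are mild. Evaluating $\langle b_{jt},\mathcal H^-b_{jt}\rangle=\sup_h\langle b_{jt},h\rangle^2/\langle h,\mathcal Hh\rangle$ at matrices supported on row $t$ gives
$$v_{jt}\ge|\gamma_t|^2/N_j+c\,|(b_{jt})_t|^2/n_t .$$
Thus, when $M=T$, we have $v_{jt}\gtrsim\tau^2_{jt}$ if $\gamma_t$ and $\bar\lambda_{(j)}$ are bounded away from zero and only a small share of group $j$ is observed at $t$.

### 4.3 The Computational Threshold

In *sparse learning parity with noise* (sparse LPN) over the field $\mathbb F_4$, a secret $X\in\mathbb F_4^\ell$ is drawn uniformly. Each equation reveals $m$ random distinct coordinates $q_1,\dots,q_m$, independent uniform nonzero coefficients $a_1,\dots,a_m$, and the value $\sum_ka_kX_{q_k}+e$. The error $e$ is zero with probability $1-\eta$ and is otherwise uniform among the nonzero elements.

**Hypothesis H.** For every $m\ge3$ and $\alpha<m/2$, there is an $\eta\in(0,1/2)$ with the following property. No randomized polynomial-time algorithm, given $\ell^\alpha$ equations, distinguishes their values from independent uniform ones with advantage at least $1/2$ for all large $\ell$.

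Assumptions of this form go back to Alekhnovich (2003), and Dao et al. (2023) use them over general finite fields. The exponent $m/2$ agrees with the known algorithms and with sum-of-squares lower bounds (Kothari et al., 2017; Kocurek and Manohar, 2025). The counterexamples of Zhang and Zhu (2026) concern specially constructed supports over large fields and do not apply here.

Take the groups $\mathcal G_s=\{i:s\in\mathcal T_i\}$ and the loss $\mathcal L=T^{-2}\sum_{s,t}(\hat\mu_{st}-\mu_{st})^2$. Let $\mathfrak P_T(\alpha)$ be the class of panels with $N=\lceil T^\alpha\rceil$ that satisfy Assumptions 1–3 with $Z_i=Y_iY_i'$, together with
$$d\ge c_1,\qquad n\ge c_1N/T,\qquad \operatorname{Cov}(\lambda_i)\succeq c_1I\ \text{ for all } i,$$
and whose errors, given the loadings, are independent across outcomes with a common variance.

**Theorem 3.** *Fix $m\ge3$, $r\ge2m-3$ and $1<\alpha<m/2$, and assume Hypothesis H. There are constants $K,K_0$ and $c_1,c_2>0$ for which no randomized polynomial-time estimator satisfies $\mathbb P(\mathcal L\le c_2)\ge0.9$ throughout $\mathfrak P_T(\alpha)$ for all large $T$.*

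The proof is in Appendix D. On the same class, Theorem 1 shows that least squares has $\mathcal L=O_P(T^{1-\alpha})$ for every $\alpha>1$. It also shows that Algorithm 1 attains this rate for every $\alpha>m/2$. Hence $m/2$ is the exact polynomial-time exponent.

## 5 Additional Discussion

**Low ranks.** We do not determine the exponent when $r<2m-3$. In the shortest informative panels, $T_i=r+1$, and Algorithm 1 needs at most about $T^{(r+1)/2}$ units. For odd $r\ge 3$, the panels in Appendix D have this length and require $T^{(r+3)/4-o(1)}$ units. The exponent therefore grows linearly with the rank, but its slope is open.

**Scope.** We have not treated covariates, or unknown heteroskedasticity across outcomes without a second measurement. When $T\delta$ does not vanish, Corollary 1 covers almost all targets rather than all of them. Algorithm 1 is a polynomial of high degree, so its role is to locate the threshold rather than to serve as software.

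## Appendix A: A Uniform Bound on the Noise

Throughout the appendices, "admissible" means a point mass in the case of least squares. In the case of Algorithm 1, it means any pseudo-expectation on any finite alphabets. Since $T\le KN$, we have $\log T\le CL$.

Call a nonempty subset of a site a *visit*, and let $\mathcal U$ be the set of visits. Then $|\mathcal U|\le2^KT$, and each $\mathcal T_i$ splits into at most $m$ visits.

Fix $2\le p\le m$ and lists $(U_{i1},\dots,U_{ip})\in\mathcal U^p$ for some of the units. Let $n_{aU}=\#\{i:U_{ia}=U\}$. For each $a$ and $U$, let $u_{aU}$ be a function with values in $[-1,1]$ of the rows of $G$ at the site containing $U$. Define
$$\mathcal E=\sum_{a,U}(n_{aU}+n)\,\tilde{\mathbb E}u_{aU}^2,\qquad \|\xi\|_*=\sup\frac1{\mathcal E}\Big|\tilde{\mathbb E}\sum_i\xi_i\prod_{a=1}^pu_{aU_{ia}}\Big| .$$
The supremum is over all such functions and all admissible $\tilde{\mathbb E}$ with $\mathcal E>0$. This is a seminorm, and $\|\xi\|_*\le\max_i|\xi_i|$.

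**Lemma A.1.** *For independent uniform signs $\xi_i$, we have $\mathbb E\|\xi\|_*\le CL^{3/2}\kappa$.*

*Proof for point masses.* For sets $X_a\subseteq\mathcal U$, let $v_a=\sum_{U\in X_a}(n_{aU}+n)$, so that $v_a\ge n|X_a|$. The sum
$$S(X)=\sum_i\xi_i\prod_a\mathbf 1\{U_{ia}\in X_a\}$$
has at most $\min_av_a$ nonzero terms. There are at most $(p|\mathcal U|)^z$ choices of the sets with $\sum_a|X_a|=z$. By Hoeffding's inequality and a union bound, there is a random variable $\Xi$ with $\mathbb E\Xi\le C\sqrt L$ such that, for all choices,
$$|S(X)|\le\Xi\Big(\min_av_a\sum_a|X_a|\Big)^{1/2}\le\Xi\sqrt{p/n}\sum_{a<b}\sqrt{v_av_b}.$$

Now substitute $u=\int_0^1(\mathbf 1\{u>y\}-\mathbf 1\{u<-y\})\,dy$ in each factor. This gives
$$\Big|\sum_i\xi_i\prod_au_{aU_{ia}}\Big|\le\frac{C\,\Xi}{\sqrt n}\sum_{a<b}\Lambda_a\Lambda_b,\qquad\Lambda_a=\int_0^1\sqrt{v_a(y)}\,dy,$$
where $v_a(y)$ is the value of $v_a$ for the set $\{U:|u_{aU}|>y\}$.

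We have $v_a(y)\le\bar v:=N+n|\mathcal U|$ and $\int y\,v_a(y)\,dy\le\mathcal E/2$. Also, $v_a(y)=0$ for $y\ge\sqrt{\mathcal E/n}$. Split the integral defining $\Lambda_a$ at $\sqrt{\mathcal E/\bar v}$ and apply Cauchy–Schwarz to the upper part. This yields
$$\Lambda_a\le\sqrt{\mathcal E}+\sqrt{\mathcal E\log(\bar v/n)}\le C\sqrt{L\mathcal E},$$
which proves the claim.

*Proof for pseudo-expectations.* We use two facts. First, for a matrix $X$ and vectors $f,\tilde f$ with entries in $\mathcal F_m$,
$$|\tilde{\mathbb E}f'X\tilde f|\le\tfrac12\|X\|_{\rm op}\big(\tilde{\mathbb E}|f|^2+\tilde{\mathbb E}|\tilde f|^2\big),$$
because positive semidefinite quadratic forms are sums of squares. Second, for fixed symmetric $k\times k$ matrices $X_\beta$, the matrix Khintchine inequality (Tropp, 2015) states that
$$\mathbb E\Big\|\sum_\beta\xi_\beta X_\beta\Big\|_{\rm op}\le\Big(2\log(2k)\,\Big\|\sum_\beta X_\beta^2\Big\|_{\rm op}\Big)^{1/2}.$$

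Consider the edges $(I_i,J_i)$ of any bipartite multigraph, and fix $\theta>0$. Apply the second fact to the symmetric dilation of
$$\sum_i\frac{\xi_i\,e_{I_i}e_{J_i}'}{\sqrt{(\deg I_i+\theta)(\deg J_i+\theta)}},$$
whose variance parameter is at most $1/\theta$. Together with the first fact, this gives a random $\Xi$ with $\mathbb E\Xi\le C\sqrt{L/\theta}$ such that, for all $x_I,y_J\in\mathcal F_m$,
$$\Big|\tilde{\mathbb E}\sum_i\xi_ix_{I_i}y_{J_i}\Big|\le\Xi\Big\{\sum_I(\deg I+\theta)\tilde{\mathbb E}x_I^2+\sum_J(\deg J+\theta)\tilde{\mathbb E}y_J^2\Big\}.\tag{A.1}$$

Put $R=n/|\mathcal U|^{p/2-1}$, so that $R^{-1/4}\le C\kappa$. We may assume $R\ge4$, since $\|\xi\|_*\le1$. Let $q=\lfloor p/2\rfloor$. Let $I_i$ list the first $q$ visits of unit $i$, and let $J_i$ list the next $q$. Write $x_I$ and $y_J$ for the corresponding products of the functions $u$. Each of $x_I^2$ and $y_J^2$ is at most the square of its first factor.

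*Even $p$.* Use (A.1) with $\theta=n/|\mathcal U|^{q-1}=R$. The expression in braces is at most $\mathcal E$, so $\mathbb E\|\xi\|_*\le C\sqrt{L/R}$.

*Odd $p$: heavy part.* Write $z_U=u_{pU}$ and $b=\lceil\sqrt R\rceil\le R$. Repeatedly remove bundles of $b$ units that share the pair $(I_i,U_{ip})$. Treat each bundle as a single vertex carrying the function $x_Iz_U$, and apply (A.1) with $\theta=b$. Since $b|\mathcal U|^{q-1}\le n$, the expression in braces is at most $C\mathcal E$. These units therefore contribute at most $C\sqrt{L/b}$ to $\mathbb E\|\xi\|_*$. Do the same for bundles that share $(J_i,U_{ip})$.

*Odd $p$: light part.* For each $U$, the remaining pairs $(I_i,J_i)$ with $U_{ip}=U$ form a bipartite multigraph of maximum degree below $b$. By König's edge-coloring theorem, it splits into at most $b$ matchings. Cut these into batches of size at most $s=\lceil n/b\rceil$. There are at most $b+n_{pU}/s$ batches at $U$. Writing $z_\beta$ for the function $z_U$ of batch $\beta$, we obtain $s\sum_\beta\tilde{\mathbb E}z_\beta^2\le2\mathcal E$.

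Let $\phi_\beta=\sum_{i\in\beta}\xi_ix_{I_i}y_{J_i}$. For every $\vartheta>0$,
$$\Big|\tilde{\mathbb E}\sum_\beta z_\beta\phi_\beta\Big|\le\vartheta\mathcal E+\frac1{2\vartheta s}\sum_\beta\tilde{\mathbb E}\phi_\beta^2 .\tag{A.2}$$
The diagonal terms of $\sum_\beta\tilde{\mathbb E}\phi_\beta^2$ total at most $\mathcal E$. With $f_{IJ}=x_Iy_J$, the other terms are
$$\sum_\beta\sum_{i\ne l\in\beta}\xi_i\xi_l\,\tilde{\mathbb E}\,f_{I_iJ_l}f_{I_lJ_i}.$$

Let $\deg(I,J)$ count the triples $(\beta,i,l)$ in this sum with $(I_i,J_l)=(I,J)$. Set $\theta=sn/|\mathcal U|^{2q-1}\ge R^2/b$. Since $\sum_J\deg(I,J)\le s\cdot\#\{i:I_i=I\}$, and $f_{IJ}^2$ is at most the square of its first factor,
$$\sum_{I,J}(\deg(I,J)+\theta)\,\tilde{\mathbb E}f_{IJ}^2\le s\mathcal E .$$

Let $X_\beta$ be the coefficient matrix of batch $\beta$ in the quadratic form in $f$, with rows and columns divided by $\sqrt{\deg(I,J)+\theta}$. These matrices are symmetric, independent and centered. Each has at most one nonzero entry per row, because a batch is a matching. Hence $\sum_\beta X_\beta^2$ is diagonal with entries at most $1/\theta$. By symmetrization and the Khintchine inequality, $X=\sum_\beta X_\beta$ satisfies $\mathbb E\|X\|_{\rm op}\le C\sqrt{L/\theta}$.

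It follows that $\sum_\beta\tilde{\mathbb E}\phi_\beta^2\le(1+s\|X\|_{\rm op})\mathcal E$. Optimizing $\vartheta$ in (A.2), the light units contribute at most
$$C\,\mathbb E\big(1/s+\|X\|_{\rm op}\big)^{1/2}\le C\big(1/s+\sqrt{L/\theta}\big)^{1/2}\le C\sqrt L\,R^{-1/4}.\qquad\square$$

We now apply the lemma to the criterion. Let $\zeta=\sum_i\zeta_i$ and
$$R_i(x)=\operatorname{tr}\{\Gamma_i'Q(\Gamma_i+x)\Gamma_i\Sigma_i\}.$$
Define the remainder $\mathcal N$ by
$$F(\Gamma+h)-F(\Gamma)=\sum_iR_i(h_i)-2\langle\zeta,h\rangle+\mathcal N(h).\tag{A.3}$$

**Lemma A.2.** *Fix $K_1\ge K$. There is a random variable $\Xi=O_P(L^C\kappa)$ such that every admissible $\tilde{\mathbb E}$ supported on $\Theta(K_1)$ satisfies*
$$|\tilde{\mathbb E}\mathcal N(G-\Gamma)|\le\Xi\,\tilde{\mathbb E}\|G-\Gamma\|_D^2 .$$

*Proof.* Put $h=G-\Gamma$ and $E_i=Z_i-\mathbb EZ_i$. The derivative of $Q$ at $\Gamma_i$ is
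$$\dot Q_i[x]=-Q_ix\Gamma_i^+-(Q_ix\Gamma_i^+)' .$$
It satisfies $\langle\dot Q_i[x],Z_i\rangle=-2\langle\zeta_i,x\rangle$ and $\langle\dot Q_i[x],\mathbb EZ_i\rangle=0$. Since $\operatorname{tr}Q$ is constant,
$$\mathcal N(h)=\sum_i\langle Q(G_i)-Q_i-\dot Q_i[h_i],E_i\rangle .$$

Units have boundedly many possible lists of visit sizes, so we treat one list at a time. Multiply $Q$ by a smooth cutoff that equals one near the compact set of blocks allowed by $\Theta(K_1)$. Expand the result in a real Fourier series on a large cube. On the allowed blocks,
$$Q(G_i)=\sum_\nu C_\nu\prod_a\varphi_{\nu a}(G_{U_{ia}}).$$
Here $|\varphi_{\nu a}|\le1$, the first two derivatives of $\varphi_{\nu a}$ are bounded by some $c_\nu\ge1$, and smoothness gives $\sum_\nu\|C_\nu\|c_\nu^2\le C$.

Write $\varphi_{\nu a}(G_U)=\varphi_{\nu a}(\Gamma_U)+2u_{aU}$, so that $|u_{aU}|\le\min(1,c_\nu\|h_U\|)$. Multiply out the product and remove its constant and linear parts. For each $\nu$, boundedly many sums remain. Each has independent centered coefficients $\xi_i$ with $|\xi_i|\le C\|C_\nu\|\|E_i\|$, and each is of one of two kinds.

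- The first kind contains a product of at least two functions $u$. Every outcome lies in at most $2^K$ visits and $n\le n_t$, so $\mathcal E\le Cc_\nu^2\tilde{\mathbb E}\|h\|_D^2$. The sum is thus at most $Cc_\nu^2\|\xi\|_*\tilde{\mathbb E}\|h\|_D^2$.
- The second kind contains the Taylor remainder of a single $u_{aU}$, which is at most $Cc_\nu\|h_U\|^2$. The same bound holds with $\|\xi\|_*$ replaced by the seminorm $\max_U|\sum_{i:U_{ia}=U}\xi_i|/(n_{aU}+n)$. For uniform signs, this seminorm has mean at most $C\sqrt{L/n}\le C\sqrt L\,\kappa$.

By symmetrization and the contraction principle (Ledoux and Talagrand, 1991), the mean of any seminorm of $\xi$ is at most $2\,\mathbb E\max_i|\xi_i|$ times its mean under uniform signs. Assumption 2 gives $\mathbb E\max_i\|E_i\|\le CL^{K_0}$. Apply Lemma A.1 and sum over $\nu$. $\square$

## Appendix B: Proof of Theorem 1

We take $c_0$ larger than every exponent of $L$ that appears below. We work on events whose probability tends to one.

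### B.1 Preliminary Bounds

Suppose the singular values of $G_i$ are bounded above and below by constants. The squared norms of $Q(G_i)\Gamma_i\Gamma_i^+$ and $Q_iG_iG_i^+$ both equal $r-\operatorname{tr}(G_iG_i^+\Gamma_i\Gamma_i^+)$. Therefore
$$R_i(G_i-\Gamma_i)\asymp\|Q(G_i)\Gamma_i\|^2\asymp\|Q_iG_i\|^2 .\tag{B.1}$$

Let $P$ be the $D$-orthogonal projection onto the column space of $\Gamma$. For all $h$,
$$K\langle h,\mathcal Hh\rangle\ge\operatorname{tr}(h'Ah)\ge d\,\|h-Ph\|_D^2 .\tag{B.2}$$
So the null space of $\mathcal H$ is $\{\Gamma B:B\in\mathbb R^{r\times r}\}$, and $\|D^{1/2}\mathcal H^-D^{1/2}\|_{\rm op}\le K/d$. Both $\zeta_i$ and $b_{jt}$ are orthogonal to this null space.

Put $h^0=\mathcal H^-\zeta$, so that $\mathcal Hh^0=\zeta$. For any fixed $x$, we have $\langle x,h^0\rangle=\sum_i\langle Q_i(\mathcal H^-x)_i,\zeta_i\rangle$, and
$$\sum_i\|Q_i(\mathcal H^-x)_i\|^2\le K\langle x,\mathcal H^-x\rangle\le C\|D^{-1/2}x\|^2/d .\tag{B.3}$$
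By symmetrization and Khintchine's inequality, the $L^p$ norm of an entry in row $t$ of $h^0$ is at most $Cp^{K_0+1/2}/\sqrt{dn_t}$. Taking $p=2$ and $p=L$ gives
$$\mathbb E|h^0_t|^2\le\frac{C}{dn_t},\qquad\mathbb E\|h^0\|_D^2\le\frac{CT}d,\qquad\max_i\|h^0_i\|\le\rho:=\frac{L^C}{\sqrt{dn}} .\tag{B.4}$$

The definition of $b_{jt}$ gives $|\langle b_{jt},h\rangle|\le C(n_t^{-1/2}+N_j^{-1/2})\|h\|_D$. Hence $\|D^{-1/2}b_{jt}\|\le C\tau_{jt}$, and (B.3) yields the bounds on $V_{jt}$ and $v_{jt}$.

### B.2 Consistency of the First Step

Let $\tilde{\mathbb E}$ be the solution of step 1, or the point mass at $\hat G$. In both cases, define $\Omega$ and $W$ as in step 2.

Rounding $\Gamma$ to the grid changes $F$ by $O_P(1/N)$, so $\tilde{\mathbb E}F\le F(\Gamma)+O_P(1/N)$. We also have
$$\tilde{\mathbb E}\|G-\Gamma\|_D^2\le CN,\qquad \mathbb E\|D^{-1/2}\zeta\|^2\le CT\le CN/n .$$
Then (A.3), Lemma A.2, (B.1) and (B.2) give
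$$\tilde{\mathbb E}\sum_i\|Q_iG_i\|^2=O_P(L^C\kappa N),\qquad\tilde{\mathbb E}\|G-PG\|_D^2=o_P(N).\tag{B.5}$$

Next we show that $\Omega$ is nondegenerate on the column space of $D^{1/2}\Gamma$. Write $G=\Gamma B+G^\perp$, where $B=\Gamma'DG/N$ and $G^\perp=G-PG$. Fix a unit vector $x\in\mathbb R^r$ and let $y=(\Gamma_i^+)'x$, so that $|y|\asymp1$. On every allowed block, (B.1) gives
$$|G_i'y|^2\ge c\big(|y|^2-|Q(G_i)y|^2\big)\ge c-C\|Q_iG_i\|^2 .$$
On the other hand, $G_i'y=B'x+(G_i^\perp)'y$. Apply $\tilde{\mathbb E}$, average over $i$, and use (B.5). This shows $\tilde{\mathbb E}|B'x|^2\ge c-o_P(1)$ uniformly in $x$.

The quantity $\tilde{\mathbb E}|B'x|^2$ is the quadratic form of $\Omega$ at the unit vector $D^{1/2}\Gamma x/\sqrt N$. Moreover, $\Omega$ is positive semidefinite with bounded trace, and by (B.5) its trace on the orthogonal complement of $D^{1/2}\Gamma$ is $o_P(1)$. Thus $\Omega$ is within $o_P(1)$ of a matrix with the same column space as $D^{1/2}\Gamma$ and with nonzero eigenvalues at least $c$.

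Let $P_W$ be the $D$-orthogonal projection onto the column space of $W$. By the Davis–Kahan theorem, $P_W-P$ is $o_P(1)$ in the operator norm induced by $\|\cdot\|_D$.

### B.3 Linearization of the Factors

Put $G^*=\Gamma+h^0$ and $B_*=(W'DG^*/N)^{-1}$. By Section B.2 and (B.4), the singular values of $B_*$ tend to one. The criterion and the estimates are unchanged when $G$ is multiplied on the right by a fixed invertible matrix. We use this to change coordinates.

- *Algorithm 1.* The grid rounding of $G^*B_*$ is feasible in step 3. Take the solution of step 3 and replace $G$ by $GB_*^{-1}$.
- *Least squares.* The matrix $G^*$ is feasible. Also $\hat G=W\hat B$, where $\hat B'\hat B=\hat G'D\hat G/N$ has eigenvalues in $[c,C]$. Replace $\hat G$ by $WB_*^{-1}$.

In both cases we obtain an admissible $\tilde{\mathbb E}$, supported on $\Theta(K_1)$ for a constant $K_1$, such that $g=G-G^*$ satisfies
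$$\tilde{\mathbb E}F(G)\le F(G^*)+O_P(1/N),\qquad\tilde{\mathbb E}\|P_Wg\|_D^2=\tilde{\mathbb E}\|W'Dg\|^2/N\le C/N .\tag{B.6}$$
Since $\|Pg\|_D^2\le2\|P_Wg\|_D^2+\frac12\|g\|_D^2$ as quadratic forms, (B.2) gives
$$\tilde{\mathbb E}\operatorname{tr}(g'Ag)\ge\tfrac d2\,\tilde{\mathbb E}\|g\|_D^2-C/N .\tag{B.7}$$

Because $Q(\Gamma_i+x)\Gamma_i=-Q(\Gamma_i+x)x$, we have $R_i(x)=\operatorname{tr}(x'Q_ix\Sigma_i)+O(\|x\|^3)$. Extend $R_i$ beyond the relevant compact set to a function with bounded third derivatives. For $x=h_i^0$ and $y=g_i$,
$$R_i(x+y)-R_i(x)-R_i(y)-2\operatorname{tr}(x'Q_iy\Sigma_i)=\int_0^1\!\!\int_0^1\{\nabla^2R_i(sx+uy)-\nabla^2R_i(0)\}[x,y]\,ds\,du .$$
The right side has absolute value at most $C\rho(\|x\|^2+\|y\|^2)$. The block $\Gamma_i+g_i=G_i-h_i^0$ is well conditioned, so (B.1) gives $R_i(g_i)\ge c\|Q_ig_i\|^2$. These inequalities involve at most $m$ sites, so they hold under $\tilde{\mathbb E}$.

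Now sum over $i$. The cross terms total $2\langle\mathcal Hh^0,g\rangle=2\langle\zeta,g\rangle$, which cancels the linear term in (A.3). Applying Lemma A.2 to $\tilde{\mathbb E}$ and to the point mass at $G^*$ yields
$$\tilde{\mathbb E}F(G)-F(G^*)\ge c\,\tilde{\mathbb E}\operatorname{tr}(g'Ag)-C(\rho+\Xi)\big(\tilde{\mathbb E}\|g\|_D^2+\|h^0\|_D^2\big).$$
Since $\rho+\Xi=o_P(d)$, equations (B.4), (B.6) and (B.7) imply
$$\tilde{\mathbb E}\|g\|_D^2=O_P\big(L^C\kappa T/d^{5/2}\big).\tag{B.8}$$

### B.4 Linearization of the Means

The derivative of the pseudo-inverse at $\Gamma_i$ is
$$\mathcal D_i[x]=-\Gamma_i^+x\Gamma_i^++(\Gamma_i'\Gamma_i)^{-1}x'Q_i .$$
On allowed blocks, $G_i^+=\Gamma_i^++\mathcal D_i[h_i^0]+O(\|g_i\|+\|h^0_i\|^2)$. So the imputed mean loading $\hat\lambda_{(j)}=N_j^{-1}\sum_{i\in\mathcal G_j}\tilde{\mathbb E}[G_i^+]Y_i$ satisfies
$$\hat\lambda_{(j)}-\bar\lambda_{(j)}=\ell_j+p_j+e_j,$$
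where
$$\ell_j=\frac1{N_j}\sum_{i\in\mathcal G_j}\big(\Gamma_i^+Y_i-\bar\lambda_i-\Gamma_i^+h_i^0\bar\lambda_i\big),\qquad p_j=\frac1{N_j}\sum_{i\in\mathcal G_j}\mathcal D_i[h_i^0](Y_i-\mathbb EY_i),$$
and $e_j$ is the remainder.

We have $\max_i|Y_i|\le L^C$, and each unit is in at most $K$ groups. Cauchy–Schwarz, (B.4) and (B.8) therefore give
$$\sum_jN_j|\ell_j|^2=O_P(T/d),\qquad\sum_jN_j|e_j|^2\le L^C\big(\tilde{\mathbb E}\|g\|_D^2+\rho^2\|h^0\|_D^2\big)=O_P(\delta T).$$

For $p_j$, substitute $h^0=\sum_l\mathcal H^-\zeta_l$. The terms with $l\ne i$ are products of independent centered variables, and they are uncorrelated across distinct unordered pairs $\{i,l\}$. They contribute at most
$$CN_j^{-1}\sum_{i\in\mathcal G_j}\mathbb E\|h_i^0\|^2\le C/(dn)$$
to $\mathbb E N_j|p_j|^2$. For the terms with $l=i$, we use $\|(\mathcal H^-\zeta_i)_i\|\le C\|\zeta_i\|/(d\min_{t\in\mathcal T_i}n_t)$. These contribute at most $Cd^{-2}\sum_tn_t^{-1}$ to $\mathbb E\sum_jN_j|p_j|^2$. Hence
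$$\sum_jN_j|p_j|^2=O_P\big(T/(d^2n)\big)=O_P(\delta T).$$

Finally, $\hat\mu_{jt}=(\gamma_t+h_t^0+\tilde{\mathbb E}g_t)'\hat\lambda_{(j)}$ and $\sum_i\psi_{i,jt}=\gamma_t'\ell_j+(h_t^0)'\bar\lambda_{(j)}$. Therefore
$$\Delta_{jt}^2\le C|p_j+e_j|^2+C\rho^2|\hat\lambda_{(j)}-\bar\lambda_{(j)}|^2+L^C\,\tilde{\mathbb E}|g_t|^2 .$$
This has the form $\Delta_{jt}^2\le S_j/N_j+S'_t/n_t$, with $\sum_jS_j+\sum_tS'_t=O_P(\delta T)$. It follows that $\Delta_{jt}^2/\tau_{jt}^2\le S_jM/T+S'_t$, which gives both remainder bounds. $\square$

## Appendix C: Proofs of Corollary 1 and Theorem 2

### C.1 Proof of Corollary 1

The weighted data $(\pi_iY_i,\pi_iZ_i)$ have the same means as $(Y_i,Z_i)$, and they satisfy Assumption 2 with $K_0+1$ in place of $K_0$. We choose $c_0$ so that Theorem 1 applies to both samples.

In both samples, Theorem 1 implies that the average over $(j,t)$ of $\mathbb E\min(1,\Delta_{jt}^2/\tau_{jt}^2)$ tends to zero. So both remainders are $o_P(\tau_{jt})$ outside a nonrandom set of $o(MT)$ pairs. If $T\delta\to0$, this holds for all pairs.

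Fix a sequence of retained pairs and drop the subscripts $jt$. Let
$$\alpha_i=\mathbf 1\{i\in\mathcal G_j\}/N_j+\|Q_i(\mathcal H^-b)_i\| ,$$
so that $\mathbb E\psi_i^4\le C\alpha_i^4$. By (B.3), $\sum_i\alpha_i^2\le C\tau^2/d$. Also,
$$\max_i\alpha_i^2\le C\big(N_j^{-2}+\|\mathcal H^-b\|_D^2/n\big)\le C\tau^2/(d^2n).$$
Hence $\sum_i\alpha_i^4\le C\tau^4/(d^3n)=o(V^2)$, and Lyapunov's theorem gives asymptotic normality.

For the bootstrap, subtract the two expansions and use $N_j^{-1}\sum_{i\in\mathcal G_j}\pi_i=1+O_P(N_j^{-1/2})$. This gives
$$\hat\mu^*-\hat\mu=\sum_i(\pi_i-1)(\psi_i+\beta_i)+o_P(\tau),\qquad\beta_i=\mathbf 1\{i\in\mathcal G_j\}\,\frac{\gamma_t'\bar\lambda_i-\mu}{N_j}.$$
Since $|\beta_i|\le C\alpha_i$, the bound on $\sum_i\alpha_i^4$ yields
$$\sum_i(\psi_i+\beta_i)^2=V+B+o_P(V),\qquad \sum_i(\psi_i+\beta_i)^4=o_P(V^2).$$
Apply Lyapunov's theorem conditionally on the data. $\square$

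### C.2 Proof of Theorem 2

Here $\zeta_i=(Q_iY_i)(\Gamma_i^+Y_i)'$, and $Q_iY_i\sim\mathcal N(0,Q_i)$ is independent of $\Gamma_i^+Y_i$. The two parts of $\psi_i$ are therefore uncorrelated. Summed over $i$, their variances are at least $c|\gamma_t|^2/N_j$ and $\langle b,\mathcal H^-b\rangle$, respectively. Thus $V\ge cv$.

For the lower bound, fix a small constant $a>0$ and consider two cases.

*Case 1: $|\gamma_t|^2/N_j\ge v/2$.* Add $a\gamma_t/(|\gamma_t|\sqrt{N_j})$ to $\lambda_i$ for each $i\in\mathcal G_j$. The target moves by at least $a\sqrt{v/2}$. Conditioning on the original loadings shows that the Kullback–Leibler divergence between the two laws of the data is at most $Ca^2$.

*Case 2: $\langle b,\mathcal H^-b\rangle\ge v/2$.* Let $h=a\mathcal H^-b/\langle b,\mathcal H^-b\rangle^{1/2}$. Then
$$\langle h,\mathcal Hh\rangle=a^2,\qquad \|h\|_D^2\le C/d,\qquad \max_t|h_t|^2\le C/(dn).$$
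Replace $\Gamma$ by $\Gamma+h$, and replace $\lambda_i$ by $(\Gamma_i+h_i)^+\Gamma_i\lambda_i$. The signal of unit $i$ changes by $-Q(\Gamma_i+h_i)\Gamma_i\lambda_i$. By (B.1), the divergence is at most $\frac12\sum_iR_i(h_i)\le Ca^2$. The target moves by
$$\langle b,h\rangle+O\big((n_t^{-1}+N_j^{-1})\|h\|_D^2\big)\ge a\sqrt{v/2}-O\big(\tau/(d\sqrt n)\big),$$
and the last term is $o(\sqrt v)$. The normalized APM changes by $O((dn)^{-1/2})=o(d)$ in operator norm.

In both cases, the factors and the loading moments change by $o(1)$, so the assumptions persist after renormalizing. For small $a$, Pinsker's inequality bounds the total variation distance by $1/2$. Le Cam's two-point argument completes the proof. $\square$

## Appendix D: Proof of Theorem 3

We turn sparse LPN equations into a panel whose counterfactual means reveal part of the secret. Suppose first that $r=2m-3$, and put $k=r+1=2m-2$.

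### D.1 Factors and Pattern

Split the coordinates of the secret into $m$ classes of size $\ell_0=\lfloor\ell/m\rfloor$, ignoring any left over. Each coordinate is a site, and its *label* is its entry of $X$.

Assign each *position* $a\in\{1,\dots,k\}$ to class $a\bmod m$. A site has one outcome for each position in its class, so $T=k\ell_0$. Each unit picks one uniformly random site from each class and observes all $k$ outcomes at those sites.

Let $\omega\in\mathbb F_4\setminus\mathbb F_2$, and let $\operatorname{Tr}$ be the trace from $\mathbb F_4$ to $\mathbb F_2$. Put $\theta_a=1$ for $a\le m$ and $\theta_a=\omega$ for $a>m$. The outcome in position $a$ at site $q$ has the sign $x=(-1)^{\operatorname{Tr}(\theta_aX_q)}$. Its factor vector is
$$\gamma=e_{a-1}-xe_a\quad(a<m),\qquad\gamma=xe_{a-1}-e_a\quad(a\ge m),$$
where $e_1,\dots,e_r$ is the standard basis and $e_0=e_k=0$.

Consider a unit whose outcomes have signs $x_1,\dots,x_k$. The first $r$ rows of $\Gamma_i$ form a triangular matrix with diagonal entries $\pm1$. So $\Gamma_i$ has rank $r$, and $Q_i=ww'/k$ for a vector $w\in\{\pm1\}^k$. Solving $w'\Gamma_i=0$ with $w_1=1$ shows two things:

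- For $a<b$, $w_aw_b$ is the product of the signs $x_c$ over a set of positions that contains every $c$ with $a<c<b$.
- For $a<m\le b$, $w_aw_b=x_ax_{a+1}\cdots x_b$.

Now consider the $r$ pairs
$$(a,k)\ \text{ for } a<m,\qquad(1,b)\ \text{ for } m\le b<k .$$
They form a spanning tree on the positions. Each has $a<m\le b$ and $b-a\ge m-1$, so the interval $[a,b]$ meets every class. Consequently, for each pair,
$$w_aw_b=(-1)^{\operatorname{Tr}(\sum_{c=1}^m a_cX_{q_c})},\tag{D.1}$$
where $q_1,\dots,q_m$ are the unit's sites and the coefficients $a_c\in\{1,\omega,1+\omega\}$ are nonzero and depend only on the pair.

### D.2 Loadings and Errors

Each unit independently chooses one of the $r$ pairs, or no pair, with probability $1/k$ each. Its signal $y\in\mathbb R^k$ is $e_a-w_aw_be_b$ for the pair $(a,b)$, now in the standard basis of $\mathbb R^k$, and is zero for no pair. Since $w'y=0$, we have $y=\Gamma_i\lambda_i$ for a unique $\lambda_i$.

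The $r$ nonzero signals are linearly independent, and only finitely many matrices $\Gamma_i$ can occur. So the loadings are bounded and $\operatorname{Cov}(\lambda_i)\succeq cI$.

We can simulate these units without knowing $X$. Having chosen a pair, scan the unused equations for one that has a site in each class and the coefficients in (D.1). Each equation qualifies with probability bounded below, and the accepted sites are uniform and independent of the pair. Let $\chi$ be $-1$ raised to the trace of the equation's value. Then
$$\mathbb E[\chi\mid X,\text{sites},\text{pair}]=\bar\eta\,w_aw_b,\qquad \bar\eta=1-4\eta/3 .$$

Put $\sigma^2=\bar\eta^{-2}-1$. Report $-\chi/\bar\eta$ in position $b$. In every other position, report the known signal plus an independent uniform error $\pm\sigma$. A unit with no pair draws its sites directly and reports only such errors. Given the secret, the pattern and the loadings, all errors are then independent, bounded and centered, with variance $\sigma^2$. With probability tending to one, $N$ units use $O(N)$ equations.

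Let $s$ and $t$ be outcomes in position 1, with signs $x(s)$ and $x(t)$. For a unit observed at $s$, we have $\gamma_t'\lambda_i=x(s)x(t)\,y_1$. Exactly $m-1=k/2$ of the pairs contain position 1, so $\mathbb Ey_1=1/2$. Therefore
$$\mu_{st}=\tfrac12\,x(s)x(t).\tag{D.2}$$

### D.3 The Spectral Gap

With probability tending to one, each of the four labels has frequency at least $1/5$ in each class. On this event, we claim that every $h\in\mathbb R^T$ satisfies
$$\mathbb E\Big(\sum_aw_ah_{t_a}\Big)^2\ge c\min_{\beta\in\mathbb R^r}\sum_a\mathbb E(h_{t_a}-\gamma_{t_a}'\beta)^2 .\tag{D.3}$$
Here $t_a$ is the outcome in position $a$ of a random unit, and the expectations are over its sites.

Reweighting the sites so that labels are uniform changes both sides by bounded factors, so assume they are uniform. The signs $x_1,\dots,x_k$ are then independent characters of the labels. Write $h_{t_a}=\bar h_a+h_a^\perp$, where $\bar h_a$ is the conditional mean given the label.

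The terms $w_ah_a^\perp$ are orthogonal to all functions of the labels. They are also orthogonal to one another. For different classes, this follows by conditioning on all labels. Within a class, $w_aw_{a+m}$ has mean zero given that class's site, because it contains $x_{a+1}$. Thus the left side of (D.3) equals
$$\mathbb E\Big(\sum_aw_a\bar h_a\Big)^2+\sum_a\mathbb E(h_a^\perp)^2 .$$

The first term is a fixed quadratic form on $\mathbb R^{4k}$ that vanishes on the $r$ columns of $\Gamma$. It suffices to show that its null space has dimension at most $r$. The functions $w_a\bar h_a$ range over the span of a set $\mathcal C_a$ of four characters, namely $w_a$ times the characters of the class of $a$. The null space thus has dimension $\sum_a|\mathcal C_a|-|\bigcup_a\mathcal C_a|$.

If $b-a\ge2$, some position strictly between $a$ and $b$ lies in a class different from both of theirs. It is $a+1$ when $b-a=2$, and one of $a+1,a+2$ otherwise, because $m\ge3$. The character $w_aw_b$ is nontrivial on that class, so $\mathcal C_a\cap\mathcal C_b=\varnothing$. Adjacent positions lie in different classes, so $|\mathcal C_a\cap\mathcal C_{a+1}|\le1$. The dimension is therefore at most $k-1=r$, which proves (D.3).

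By (D.3), the eigenvalues of $\mathbb EA$ on the orthogonal complement of $\Gamma$ are at least $\lambda_*=cN/T$. On that complement, $A$ is a sum of independent projections. By the matrix Chernoff bound (Tropp, 2015), its smallest eigenvalue there is at least $\lambda_*/2$, except with probability $Te^{-\lambda_*/8}\to0$. Similarly, $n_t\asymp N/T$ for all $t$ with probability tending to one. Hence $d\ge c_1$. After the bounded change of basis that enforces $\Gamma'D\Gamma=NI_r$, the panel lies in $\mathfrak P_T(\alpha)$.

For $r>2m-3$, add two positions for each additional factor, one in class 1 and one in class 2. Give both the new basis vector as their factor, with an independent $\pm1$ loading and independent errors $\pm\sigma$. The APM gains diagonal blocks whose population forms are $\frac12\mathbb E(h_t-h_{t'})^2$, with $t$ and $t'$ independent. These blocks also satisfy (D.3), and (D.2) is unchanged.

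### D.4 The Distinguisher

Suppose a polynomial-time estimator contradicts the theorem, and clip its outputs to $[-1/2,1/2]$. Fix $\alpha'\in(\alpha,m/2)$, take $\eta$ from Hypothesis H for $\alpha'$, and split $\ell^{\alpha'}$ equations into two batches.

Draw a uniform $X^\circ\in\mathbb F_4^\ell$, and add $\sum_ca_cX^\circ_{q_c}$ to each value in the second batch. Build a panel from each batch, and let $\hat\mu^{(1)}$ and $\hat\mu^{(2)}$ be the resulting estimates. Let $x^\circ(s)$ be the sign that $X^\circ$ assigns to an outcome $s$ in position 1, and compute
$$S=\frac4{\ell_0^2}\sum_{s,t\text{ in position }1}\hat\mu^{(1)}_{st}\,\hat\mu^{(2)}_{st}\,x^\circ(s)\,x^\circ(t).$$

Suppose the equations are genuine. The two panels then have secrets $X$ and $X+X^\circ$, so (D.2) gives $4\mu^{(1)}_{st}\mu^{(2)}_{st}=x^\circ(s)x^\circ(t)$. Position 1 contains a constant fraction of the outcomes. If $c_2$ is small enough, it follows that $S>1/2$ whenever both losses are at most $c_2$. This happens with probability at least $0.8-o(1)$.

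Suppose instead that the values are uniform. Both panels are then independent of $X^\circ$, so $\mathbb ES^2=O(\ell_0^{-2})$ and $\mathbb P(S>1/2)\to0$.

The test $S>1/2$ therefore has advantage $0.8-o(1)$, contradicting Hypothesis H. $\square$
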